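# On the Global Convergence of Softmax Policy Gradient with Linear Features: Necessary and Sufficient Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Softmax policy gradient finds an optimal policy when every state–action pair has its own parameter. With linear features it can fail, even if the rewards are linear in those features. Which features make it succeed has been an open question even for bandits, where only sufficient conditions were known. We answer this question for exact gradients in finite discounted Markov decision processes, for all features and rewards outside a null set. We show that along every unbounded trajectory the policy becomes deterministic and the parameter equals $v\log t+O(1)$. The vector $v$ solves the optimality conditions of a hard-margin support vector machine, except that actions better than the chosen ones have non-positive multipliers. Every such vector occurs, and it attracts a set of positive measure exactly when no multiplier is negative. This yields necessary and sufficient conditions for convergence to an optimal policy from every initialization, and from almost every initialization. For bandits with order-preserving features, the latter condition can be checked in polynomial time, whereas convergence from every initialization is coNP-hard to decide. Our results also identify the limits of gradient descent for a softmax attention layer.

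**Keywords:** Policy gradient, Linear function approximation, Global convergence, Implicit bias, Non-convex optimization

## 1. Introduction

Policy gradient methods learn a decision rule by gradient ascent on its expected reward (Sutton et al., 1999). In applications ranging from control to the post-training of language models, the rule is a softmax of scores computed from features. The resulting objective is not concave. Our goal is to determine when gradient ascent nevertheless finds an optimal policy, in the basic case where the scores are linear in the features.

The tabular case, which has one parameter per state–action pair, is well understood. There the method converges globally (Agarwal et al., 2021), at rate $O(1/t)$ (Mei et al., 2020). For linear features, Mei et al. (2023) showed that approximation error does not decide the matter, and that the method can fail in a bandit whose rewards are exactly linear. They characterized global convergence for the *natural* policy gradient, and proposed a sufficient condition for the ordinary one. Lin et al. (2025) showed that this condition must be strengthened. They posed the question of which features guarantee global convergence, and gave a sufficient condition involving all triples of actions. To our knowledge, no necessary and sufficient condition is available for a general number of actions, even with a single state.

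The difficulty lies at infinity. The objective may have no stationary point at all, and the parameter may still diverge toward a suboptimal deterministic policy. We need to decide which deterministic policies can be reached in this way.

Two clarifications are in order. First, we study exact gradients with a constant step size, and we make no claim about sampled gradients. Second, the two-sided conditions require the features to be in general position. Without that requirement we obtain a sufficient condition, which is weaker than that of Lin et al. (2025).

### 1.1 Main contributions

**Limits of policy gradient.** We attach to each deterministic policy a finite, possibly empty, set of *signed margin vectors*. Theorem 3.1 shows that these are the only directions along which the parameter can diverge. Theorem 3.2 shows that, in general position, each of them occurs, and determines which ones attract a set of positive measure.

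**Necessary and sufficient conditions.** Theorem 4.1 characterizes global convergence from every initialization and from almost every initialization. In a bandit with order-preserving features, almost-everywhere convergence fails exactly when the following holds for some suboptimal action. Its feature lies outside the convex hull of the other features, and the nearest point of that hull is a mixture of worse actions (Corollary 4.2).

**Computational complexity.** This geometric test takes polynomial time. In contrast, convergence from every initialization is coNP-hard to decide, even for bandits with linear rewards (Theorem 5.1).

**Organization.** Section 2 formulates the problem, and Sections 3–5 state the results. Section 6 compares them with earlier work, and Section 7 concludes. The proofs are in the Supplement.

### 1.2 Notation

We write $[k]=\{1,\dots,k\}$. We use $\|\cdot\|$ for the Euclidean and operator norms and $|y|$ for the $\ell_1$ norm of a vector. For positive sequences, $a_t\asymp b_t$ means that $a_t/b_t$ is eventually bounded away from $0$ and $\infty$. The terms "null" and "almost every" refer to Lebesgue measure. The constant $C$ may change between lines.

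## 2. Mathematical setup

There are $n$ states and $K\ge2$ actions. A policy $\pi$ assigns a distribution $\pi(\cdot\mid s)$ on $[K]$ to each state $s$. We maximize a function $V(\pi)$ that is real analytic on a neighborhood of the set of policies. Its advantage function is
$$A_\pi(s,b)=\frac{\partial V}{\partial\pi(b\mid s)}-\sum_{b'}\pi(b'\mid s)\frac{\partial V}{\partial\pi(b'\mid s)}.$$

Given features $x_{s,b}\in\mathbb R^d$, let $\pi_\theta(b\mid s)\propto\exp\langle x_{s,b},\theta\rangle$ and $J(\theta)=V(\pi_\theta)$. Then
$$\nabla J(\theta)=D(\pi_\theta),\qquad D(\pi)=\sum_{s,b}\pi(b\mid s)A_\pi(s,b)\,x_{s,b}.$$
The policy depends only on the projection of $\theta$ onto the span of the differences $x_{s,b}-x_{s,b'}$, and the gradient lies in this span. We therefore take this span to be $\mathbb R^d$.

The constant $L=\sup_\theta\|\nabla^2J(\theta)\|$ is finite. Throughout, we fix $0<\eta<2/L$ and consider
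$$\theta_{t+1}=\theta_t+\eta\nabla J(\theta_t),\qquad \pi_t=\pi_{\theta_t}.\tag{2.1}$$

For a deterministic policy $a$, let $I_a=\{(s,b):b\ne a(s)\}$. For $i=(s,b)\in I_a$, put
$$u_i=x_{s,a(s)}-x_{s,b},\qquad c_i=-A_a(s,b).$$
We call $i$ *worse* if $c_i>0$ and *better* if $c_i<0$. If the $u_i$, $i\in S$, are linearly independent, then $v_S$ denotes the unique vector in their span with $\langle u_i,v_S\rangle=1$ for all $i\in S$.

**Assumptions.**

- **I. No ties.** (a) For every deterministic $a$, all the $c_i$ are non-zero. (b) If $A_\pi(s,b)=0$ whenever $\pi(b\mid s)>0$, then $\pi$ is deterministic.
- **II. Order preservation.** For every policy $\pi$ there is a vector $w$ such that $A_\pi(s,b)>A_\pi(s,b')$ implies $\langle w,x_{s,b}-x_{s,b'}\rangle>0$.
- **III. General position.** For every deterministic $a$: (a) any $d$ of the vectors $u_i$ are linearly independent; (b) $\langle u_j,v_S\rangle\ne1$ whenever $1\le|S|\le d$ and $j\notin S$.

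For bandits, Assumptions I and II are the standing assumptions of Lin et al. (2025). Almost every feature array satisfies Assumption III. Indeed, for fixed $a$ the $u_i$ are free variables, and given the vectors indexed by $S$, part (b) only excludes a hyperplane for $u_j$.

By I(b), every maximizer of $V$ is deterministic. We call the maximizers *optimal*. We say that (2.1) *succeeds* from $\theta_0$ if $\pi_t$ converges to an optimal policy.

**Example 2.1 (Markov decision processes).** Let $V(\pi)$ be the value of a finite discounted Markov decision process (MDP) whose initial distribution has full support. Then $A_\pi(s,b)=d^\pi(s)\{Q^\pi(s,b)-V^\pi(s)\}$, where $d^\pi(s)>0$ is the discounted occupancy.

Assumption I(a) holds for almost all rewards, because $Q^a(s,b)-V^a(s)$ equals the reward $r_{s,b}$ plus terms free of $r_{s,b}$. It implies I(b). To see this, take $\pi$ as in I(b) and a deterministic $a$ inside its support. Then $V^a=V^\pi$ and $Q^a=Q^\pi$, which forces $\pi=a$.

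Assumption II holds if every $Q^\pi$ is linear in the features. Discount zero gives a contextual bandit, where Assumption I says that the rewards at each state are distinct.

**Example 2.2 (Attention).** Let the states be training sequences and the actions be their tokens, with scores $r_{s,b}$. The attention objective of Tarzanagh et al. (2023a,b) is
$$V(\pi)=-\frac1n\sum_s\ell\Big(\sum_b\pi(b\mid s)\,r_{s,b}\Big).$$
We take $\ell$ analytic with $\ell'<0$, as for the logistic loss. Assumption I holds if the scores within each sequence are distinct.

**Definition 2.1 (Signed margin vector).** A vector $v$ is a *signed margin vector* for $a$ if there are multipliers $(\lambda_i)_{i\in I_a}$ such that, for all $i$,
$$v=\sum_j\lambda_ju_j,\qquad\langle u_i,v\rangle\ge1,\qquad\lambda_i(\langle u_i,v\rangle-1)=0,\qquad c_i\lambda_i\ge0.\tag{2.2}$$
An index $i$ is *active* if $\langle u_i,v\rangle=1$. The vector $v$ is

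- *simple* if the active $u_i$ are linearly independent;
- *regular* if it is simple and $\lambda_i\neq0$ for every active $i$;
- *stable* if the multipliers can all be taken non-negative.

A *trap* is a suboptimal deterministic policy that has a stable signed margin vector.

If the last condition in (2.2) were $\lambda_i\ge0$, then (2.2) would be the optimality conditions of the support vector machine (SVM)
$$\min\|v\|^2\quad\text{subject to}\quad\langle u_i,v\rangle\ge1\ \text{ for all }i\in I_a.\tag{2.3}$$
A stable vector is therefore the solution of (2.3), supported only on worse actions.

**Lemma 2.1.** *Each policy has finitely many signed margin vectors, and each of them satisfies $\sum_i\lambda_i=\|v\|^2>0$. Under Assumption III, they are all regular.*

## 3. Limits of policy gradient

Our first theorem lists the possible behaviors of (2.1). It makes no restriction on the initialization.

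**Theorem 3.1.** *Suppose that Assumption I and at least one of Assumptions II and III hold. For every $\theta_0$, exactly one of the following occurs.*

1. *The sequence $\theta_t$ is bounded, and its limit points are stationary points of $J$.*
2. *The policy $\pi_t$ converges to a deterministic policy $a$. Moreover, $V(a)-J(\theta_t)\asymp1/t$, and $\theta_t/\log t$ converges to a signed margin vector for $a$.*

*Under Assumption II, $J$ has no stationary point, so the second case always occurs.*

For a signed margin vector $v$ of $a$, let $\mathcal B(v)=\{\theta_0:\theta_t/\log t\to v\}$. Every $\theta_0\in\mathcal B(v)$ gives $\pi_t\to a$. The next theorem describes these basins.

**Theorem 3.2.** *Under the assumptions of Theorem 3.1, let $v$ be a simple signed margin vector for $a$.*

(a) *If $\theta_0\in\mathcal B(v)$, then $\eta t\{V(a)-J(\theta_t)\}\to\|v\|^2$. If $v$ is also regular, then $\theta_t-v\log t$ converges.*

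(b) *If $v$ is not stable, then $\mathcal B(v)$ is null.*

(c) *If $v$ is regular, then $\mathcal B(v)$ is non-empty. If it is regular and stable, then $\mathcal B(v)$ has non-empty interior.*

### 3.1 Proof outline and challenges

Near $a$, the gap $h=V(a)-J$ is approximately $\sum_ic_ie^{-\langle u_i,\theta\rangle}$. If all the $c_i$ were positive, this would be the exponential loss of a separable classification problem, whose gradient descent is well understood (Soudry et al., 2018). At a suboptimal policy of an MDP, the $c_i$ can have both signs. The sum is then not convex, and its terms may cancel.

We first show that the terms do not cancel along a trajectory that converges to $a$. We then rescale time so that the dynamics become gradient ascent on $\log(1/h)$, and we find a quantity that increases up to summable errors. Its increments vanish only at solutions of (2.2), which proves Theorem 3.1. For Theorem 3.2, we linearize around $v\log t$. The relevant matrix is $\sum_i\lambda_iu_iu_i^\top$, so a negative multiplier produces an unstable direction.

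## 4. Necessary and sufficient conditions for global convergence

**Theorem 4.1.** *Suppose that Assumptions I and III hold.*

(a) *The method succeeds from every $\theta_0$ if and only if $J$ has no stationary point and no suboptimal deterministic policy has a signed margin vector.*

(b) *Suppose that $\nabla^2J$ is non-singular at every stationary point. Then the method succeeds from almost every $\theta_0$ if and only if $J$ has no local maximum and there is no trap.*

*The "if" part of* (a) *remains true when Assumption III is replaced by Assumption II.*

In an MDP, the hypothesis of part (b) holds for almost all rewards (Supplement S4). Under Assumption II there are no stationary points, so this hypothesis and the clauses about stationary points and local maxima can be deleted. What remains involves only the features and the signs of the advantages of deterministic policies.

### 4.1 Single-state setting ($n=1$)

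**Corollary 4.2.** *Consider a bandit satisfying Assumptions I–III, and let $C_a=\operatorname{conv}\{x_b:b\ne a\}$. The method succeeds from almost every $\theta_0$ if and only if the following holds for every suboptimal action $a$ with $x_a\notin C_a$. The point of $C_a$ nearest to $x_a$ does not belong to $\operatorname{conv}\{x_b:r_b<r_a\}$.*

The rewards enter this condition, and that of Theorem 4.1(a), only through their ordering.

**Example 4.1 (Three actions).** Let $r_1>r_2>r_3$ and $x_2\neq x_3$. Only action 2 can be a trap. This happens exactly when $v=u_3/\|u_3\|^2$ satisfies $\langle u_1,v\rangle\ge1$, that is, when $\langle x_1-x_3,x_2-x_3\rangle\le0$. This is the negation of the three-action condition of Lin et al. (2025). In their Examples 3 and 4, where the method respectively succeeds and can fail, $\langle u_1,v\rangle$ equals $-1/2$ and $5/4$.

### 4.2 Multi-state setting ($n\ge2$)

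**Example 4.2 (Tabular features).** Take orthonormal features in an MDP, and let $S$ contain $k_s$ indices at state $s$. Then $v_S$ has multipliers $1/(k_s+1)$. For $j\notin S$ at state $s$, we have $\langle u_j,v_S\rangle=k_s/(k_s+1)<1$. Thus Assumptions II and III hold, and only $S=I_a$ is feasible. Its multipliers are positive, so (2.2) requires every other action to be worse, which makes $a$ optimal.

We recover global convergence under Assumption I, together with $\eta t\{\max V-J(\theta_t)\}\to n(K-1)/K$. The inequalities above are strict, so global convergence persists under small perturbations of the features.

In the attention model, $\theta$ is either a prompt vector, with the keys as features, or a key–query matrix. In the latter case the features are $x_{s,b}=k_{s,b}z_s^\top$, where $k_{s,b}\in\mathbb R^p$ is a token and $z_s\in\mathbb R^p$ is a query. Tarzanagh et al. (2023a) call a selection $a$ *locally optimal* if (2.3) is feasible and all its active indices are worse.

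**Corollary 4.3.** *Consider Example 2.2 with distinct scores in each sequence.*

(a) *In the prompt model, the following holds for almost all keys and almost every $\theta_0$. Either $\theta_t$ is bounded, or $\theta_t-v\log t$ converges, where $v$ solves (2.3) for a locally optimal selection.*

(b) *In the key–query model with $p\ge\max(K-1,n)$, the second alternative holds for almost all tokens and queries and almost every $\theta_0$.*

## 5. Computational complexity

Convex quadratic programs with rational data can be solved exactly in polynomial time (Kozlov et al., 1980). Hence the condition of Corollary 4.2 can be checked in polynomial time. The condition for success from every initialization is a complementarity problem with mixed signs, and this difference cannot be avoided.

**Theorem 5.1.** *Given a bandit with rational features and distinct rewards that are linear in the features, it is coNP-hard to decide whether the method succeeds from every $\theta_0$. This remains true for a family of bandits on which the method succeeds from almost every $\theta_0$, and on which the answer does not depend on $\eta\in(0,2/L)$.*

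In particular, the two notions of global convergence differ. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time test on features and rewards characterizes success from every initialization.

## 6. Comparison with related literature

### 6.1 Policy gradient

**Comparison with Lin et al. (2025).** Their Theorem 6 concerns bandits under Assumptions I and II. Write $*$ for the optimal action. Their additional Assumption 4 requires $\langle x_i-x_j,x_*-x_k\rangle\ge0$ whenever $r_i>r_j$ and $r_i>r_k$, with strict inequality if $j=k$ or $i=*$.

This implies the condition of Theorem 4.1(a). Suppose that a suboptimal $a$ had a signed margin vector $v$. By Lemma 2.1, some worse $k$ has $\lambda_k>0$. Expanding $v$ as in (2.2), their inequalities give $\langle v,x_*-x_k\rangle>0$. On the other hand, $\langle v,x_*-x_k\rangle=1-\langle u_*,v\rangle\le0$.

Our condition is strictly weaker. For $K\ge4$, their inequalities fail for arbitrarily small perturbations of tabular features, which Example 4.2 covers. However, they also treat sampled gradients, which we do not.

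**Other recent work.** Chen et al. (2026) prove global convergence with linear features after adding entropy regularization. Huang et al. (2026) and Shang et al. (2026) study long stalls near suboptimal policies. These works do not characterize the limits of (2.1).

### 6.2 Attention and implicit bias

**Comparison with Tarzanagh et al. (2023a,b).** Our stable vectors are, in general position, their locally optimal directions. They proved that gradient descent converges to such a direction when started far enough out in a cone around it. The second sentence of Theorem 3.2(c) is the counterpart of that result. The converse in Tarzanagh et al. (2023a, Theorem 4) concerns local regularization paths. Corollary 4.3 proves a converse for gradient descent itself. Theorem 3.2(c) shows that it cannot be extended to every initialization.

**Techniques.** The expansion around $v\log t$ follows Soudry et al. (2018). Our monotone quantity is related to the control functions of Kurdyka et al. (2000), the normalized margins of Lyu and Li (2020) and Ji and Telgarsky (2020), and the rescaled energy of Giga and Kohn (1985). The null-set argument adapts the saddle-avoidance scheme of Lee et al. (2016), and the existence proof uses the classical Lyapunov–Perron method. The complementarity problem in Supplement S5 is a symmetric variant of the knapsack reduction of Chung (1989).

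## 7. Discussion

For generic features, the failures of policy gradient at infinity are governed by finitely many margin problems. Three questions remain.

**Degenerate features.** When Assumption III fails, our results give only one-sided conditions in general.

**Stationary points.** When Assumption II fails, Theorem 4.1 refers to the stationary points of $J$, and we give no efficient test for their existence.

**Sampled gradients.** The basins of simple unstable vectors are null, which suggests that noise avoids them. Whether the absence of traps characterizes almost sure convergence with a constant step size remains open.

---

# Supplementary Material

Section S1 collects preliminary results. Sections S2 and S3 prove Theorems 3.1 and 3.2, and Sections S4 and S5 prove the results of Sections 4 and 5. We repeatedly use the following fact: if a bounded sequence has increments tending to zero, then its set of limit points is connected.

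## S1. Proof preparation

### S1.1 Proof of Lemma 2.1

Taking the inner product of $v=\sum_i\lambda_iu_i$ with $v$ gives $\|v\|^2=\sum_i\lambda_i$. Also $v\ne0$, because $\langle u_i,v\rangle\ge1$.

Let $S'=\{i:\lambda_i\ne0\}$. The vector $v$ lies in the span of the $u_i$, $i\in S'$, and has inner product one with each of them. These properties determine $v$ from $S'$, which proves finiteness.

Suppose Assumption III holds. If more than $d$ indices were active, a set $S$ of $d$ of them would give $v=v_S$, and any further active index would violate III(b). Hence $v$ is simple by III(a). Finally, $v=v_{S'}$, so III(b) shows that no index outside $S'$ is active. ∎

### S1.2 Expansions near a deterministic policy

Fix $a$. For $i=(s,b)\in I_a$, set
$$y_i(\theta)=e^{-\langle u_i,\theta\rangle}=\frac{\pi_\theta(b\mid s)}{\pi_\theta(a(s)\mid s)},\qquad h(\theta)=V(a)-J(\theta).$$
Then $\pi_\theta\to a$ if and only if $y\to0$. The objective is a smooth function of $y$ on a neighborhood of the non-negative orthant, and its partial derivatives at $y=0$ are $-c_i$. By the chain rule, uniformly for $|y|\le1$,
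$$\begin{aligned}h&=\textstyle\sum_ic_iy_i+O(|y|^2),\\ \nabla J&=\textstyle\sum_ic_iy_iu_i+O(|y|^2),\\ \nabla^2J&=-\textstyle\sum_ic_iy_iu_iu_i^\top+O(|y|^2).\end{aligned}\tag{S1.1}$$

**Lemma S1.1.** *Under the assumptions of Theorem 3.1, there is $\kappa>0$ such that $\|\nabla J(\theta)\|\ge\kappa|y(\theta)|$ whenever $|y(\theta)|$ is sufficiently small.*

*Proof.* Under Assumption II, take the vector $w$ associated with $\pi=a$. Then $c_i\langle u_i,w\rangle>0$ for all $i$, and the claim follows from (S1.1).

Under Assumption III, suppose the claim fails. Then along some sequence of parameters we have $|y|\to0$, $y/|y|\to p$, and $\sum_ic_ip_iu_i=0$. By I(a) and III(a), the support of $p$ has more than $d$ elements. On this support, $\langle u_i,\theta\rangle=\log(1/|y|)+O(1)$. Choose a set $S$ of $d$ indices in the support and one further index $j$ in it. Then $\theta/\log(1/|y|)\to v_S$ and $\langle u_j,v_S\rangle=1$, contradicting III(b). ∎

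## S2. Proof of Theorem 3.1

### Step 1: convergence of the policy

We have
$$J(\theta_{t+1})-J(\theta_t)\ge\eta(1-\eta L/2)\|\nabla J(\theta_t)\|^2,$$
and $J$ is bounded. Hence $\nabla J(\theta_t)\to0$. The set $\Omega$ of limit points of $\pi_t$ is therefore connected, and $D=0$ on $\Omega$. If $\theta_t$ is bounded, we are in case 1.

Suppose Assumption II holds. We use the covariance argument of Mei et al. (2023). For any policy $\pi$ and its vector $w$,
$$\langle D(\pi),w\rangle=\frac12\sum_{s,b,b'}\pi(b\mid s)\pi(b'\mid s)\{A_\pi(s,b)-A_\pi(s,b')\}\langle w,x_{s,b}-x_{s,b'}\rangle.$$
This is positive unless each $A_\pi(s,\cdot)$ is constant, and hence zero, on the support of $\pi(\cdot\mid s)$. By I(b), $D$ vanishes only at deterministic policies. Thus $J$ has no stationary point, and $\Omega$ is a single deterministic policy.

Suppose instead that Assumption III holds and that $\theta_t$ is unbounded. Pass to a subsequence with $\|\theta_t\|\to\infty$ and $\pi_t\to\bar\pi$. Choose a deterministic $a$ inside the support of $\bar\pi$, and let $S$ be the set of $(s,b)\in I_a$ with $\bar\pi(b\mid s)>0$.

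For $i\in S$, the numbers $\langle u_i,\theta_t\rangle$ stay bounded along the subsequence. So these $u_i$ do not span $\mathbb R^d$, and by III(a) they are independent. Since
$$0=D(\bar\pi)=-\sum_{(s,b)\in S}\bar\pi(b\mid s)A_{\bar\pi}(s,b)\,u_{(s,b)},$$
the advantage vanishes on $S$. It has mean zero at each state, so it also vanishes at each $(s,a(s))$. Now I(b) gives $\bar\pi=a$. By Lemma S1.1, $a$ is an isolated point of $\Omega$. Hence $\Omega=\{a\}$.

From now on $\pi_t\to a$. We write $y_t=y(\theta_t)$ and $h_t=h(\theta_t)$, and we consider only large $t$.

### Step 2: $h_t\asymp|y_t|\asymp1/t$

The step from $\theta_t$ to $\theta_{t+1}$ has length $O(|y_t|)$. Along it, each $y_i$ therefore changes by a factor $1+O(|y_t|)$. By (S1.1), Taylor's theorem and Lemma S1.1,
$$h_t-h_{t+1}=\eta\|\nabla J(\theta_t)\|^2\{1+O(|y_t|)\}\asymp|y_t|^2.\tag{S2.1}$$
Since $h_t\to0$, we get $h_t\asymp\sum_{k\ge0}|y_{t+k}|^2$.

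The sequence $1/|y_t|$ has bounded increments. Hence
$$\sum_{k\ge0}|y_{t+k}|^2\ge\sum_{k\ge0}\Big(\frac1{|y_t|}+Ck\Big)^{-2}\ge\frac{|y_t|}C.$$
Also $h_t\le C|y_t|$ by (S1.1), so $h_t\asymp|y_t|$. Now (S2.1) gives $1/h_{t+1}-1/h_t\asymp1$, and therefore $h_t\asymp1/t$.

### Step 3: an almost monotone quantity

Fix a large $t_0$ and define
$$F_t=\log\frac1{h_t},\qquad G_t=\frac{\nabla J(\theta_t)}{h_t},\qquad p_t=\frac{y_t}{h_t},\qquad\sigma_t=1+\eta\sum_{k=t_0}^{t-1}h_k.$$
By Step 2, we have $F_t=\log t+O(1)$, $\sigma_t\asymp\log t$, and $\|\theta_t\|=O(\log t)$. Moreover, $p_t$ is bounded and $\|G_t\|\asymp1$. Equations (S1.1) and (S2.1) give
$$\sum_ic_ip_{t,i}=1+O(t^{-1}),\qquad G_t=\sum_ic_ip_{t,i}u_i+O(t^{-1}),\tag{S2.2}$$
$$F_{t+1}-F_t=\eta h_t\|G_t\|^2+O(t^{-2}).$$
We have $\langle u_i,\theta_t\rangle=F_t-\log p_{t,i}$, and $p\log p$ is bounded on bounded subsets of $(0,\infty)$. Therefore (S2.2) implies
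$$\langle G_t,\theta_t\rangle=F_t+O(1).\tag{S2.3}$$

Let $\phi_t=\theta_t/\sigma_t$ and $\epsilon_t=\eta h_t/\sigma_{t+1}\asymp1/(t\log t)$. Direct computation gives
$$\phi_{t+1}-\phi_t=\epsilon_t(G_t-\phi_t),\qquad\frac{F_{t+1}}{\sigma_{t+1}}-\frac{F_t}{\sigma_t}=\epsilon_t\Big(\|G_t\|^2-\frac{F_t}{\sigma_t}\Big)+O(t^{-2}).$$
By (S2.3), $F_t/\sigma_t=\langle G_t,\phi_t\rangle+O(1/\log t)$. The bounded sequence $E_t=F_t/\sigma_t-\|\phi_t\|^2/2$ thus satisfies
$$E_{t+1}-E_t=\epsilon_t\|G_t-\phi_t\|^2+O\Big(\frac1{t\log^2t}\Big).$$
The errors are summable. Hence $E_t$ converges, and
$$\sum_t\epsilon_t\|G_t-\phi_t\|^2<\infty,\qquad\text{whereas}\qquad\sum_t\epsilon_t=\infty.\tag{S2.4}$$

### Step 4: identifying the limit

Suppose $\phi_{t_k}\to\bar\phi$. Consider the shortest block of consecutive times that starts at $t_k$ and whose weights $\epsilon_t$ sum to at least one. For large $k$, this sum is at most two. By (S2.4) and the Cauchy–Schwarz inequality, $\phi_t-\phi_{t_k}\to0$ uniformly over the block. Also, the minimum of $\|G_t-\phi_t\|$ over the block tends to zero.

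There is therefore a subsequence along which $\phi_t\to\bar\phi$, $G_t\to\bar\phi$, and $p_t\to\bar p$ for some $\bar p\ge0$. Since $\|G_t\|\asymp1$, we have $\bar\phi\ne0$. By (S2.2), $\bar\phi=\sum_ic_i\bar p_iu_i$. By (S2.3), $F_t/\sigma_t\to\|\bar\phi\|^2$ along the subsequence. Finally, the identity
$$\langle u_i,\phi_t\rangle=\frac{F_t}{\sigma_t}-\frac{\log p_{t,i}}{\sigma_t}$$
shows that $\langle u_i,\bar\phi\rangle\ge\|\bar\phi\|^2$, with equality if $\bar p_i>0$. Thus $v=\bar\phi/\|\bar\phi\|^2$ satisfies (2.2) with $\lambda_i=c_i\bar p_i/\|\bar\phi\|^2$.

By Lemma 2.1, $\phi_t$ has finitely many limit points. Its increments tend to zero, so it converges. Then $F_t/\sigma_t=E_t+\|\phi_t\|^2/2$ converges as well, necessarily to $\|\bar\phi\|^2$. Hence $\theta_t/F_t\to v$, and $F_t=\log t+O(1)$ completes the proof. ∎

## S3. Proof of Theorem 3.2

Let $S$ be the active set of $v$, and put
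$$U=\operatorname{span}\{u_i:i\in S\},\qquad M=\sum_{i\in S}\lambda_iu_iu_i^\top.$$
Choose $\gamma\in(0,1)$ such that $\langle u_i,v\rangle>1+\gamma$ for all $i\notin S$.

### S3.1 Proof of part (a)

Let $\xi_t=\theta_t-v\log t$, so that $\xi_t=o(\log t)$. For $i\notin S$, we have $y_{t,i}=O(t^{-1-\gamma})$. For $i\in S$, the numbers $Y_{t,i}=ty_{t,i}=e^{-\langle u_i,\xi_t\rangle}$ are bounded, by Step 2 above. Define
$$\Psi(\xi)=\langle v,\xi\rangle+\eta\sum_{i\in S}c_ie^{-\langle u_i,\xi\rangle}.$$
Then
$$\Psi(\xi_t)=\sum_{i\in S}(\eta c_iY_{t,i}-\lambda_i\log Y_{t,i}),\qquad\nabla\Psi(\xi_t)=\sum_{i\in S}(\lambda_i-\eta c_iY_{t,i})u_i.$$
By (S1.1),
$$\xi_{t+1}-\xi_t=-t^{-1}\nabla\Psi(\xi_t)+O(t^{-1-\gamma}).\tag{S3.1}$$
The first two derivatives of $\Psi$ are bounded on the segments $[\xi_t,\xi_{t+1}]$. Hence
$$\Psi(\xi_{t+1})-\Psi(\xi_t)=-t^{-1}\|\nabla\Psi(\xi_t)\|^2+O(t^{-1-\gamma}),$$
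and $\Psi(\xi_t)$ has a limit in $[-\infty,\infty)$.

Since $\Psi(\xi_t)=o(\log t)$, summing the last display shows that $\nabla\Psi(\xi_t)\to0$ along a subsequence. The active $u_i$ are independent, so $\eta c_iY_{t,i}\to\lambda_i$ along this subsequence. The formula for $\Psi(\xi_t)$ then shows that its limit is finite. It follows that $\sum_tt^{-1}\|\nabla\Psi(\xi_t)\|^2<\infty$.

The increments of $\nabla\Psi(\xi_t)$ are $O(1/t)$. If its norm exceeded $2\varepsilon$ at a large time $t$, it would exceed $\varepsilon$ throughout $[t,(1+\varepsilon/C)t]$. This interval would contribute a fixed positive amount to the convergent series, which can happen only finitely often. Thus $\nabla\Psi(\xi_t)\to0$, and
$$\eta c_i\,t\,y_{t,i}\to\lambda_i\qquad\text{for all }i\in I_a.\tag{S3.2}$$
By (S1.1) and Lemma 2.1, $\eta th_t\to\sum_i\lambda_i=\|v\|^2$.

If $v$ is regular, (S3.2) shows that $\langle u_i,\xi_t\rangle$ converges for each $i\in S$. So the projection of $\xi_t$ onto $U$ converges. Its projection onto $U^\perp$ has summable increments by (S3.1). ∎

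### S3.2 Proof of part (b)

We need two lemmas.

**Lemma S3.1.** *Let $B$ be a symmetric matrix with a negative eigenvalue. Let $P$ be the orthogonal projection onto the sum of its negative eigenspaces, and let $\mu$ be the smallest modulus of a negative eigenvalue. Suppose that, for $t\ge T$,*
$$\delta_{t+1}=\delta_t-\alpha_t(B+R_t)\delta_t,\qquad0<\alpha_t\le2/\|B\|,\qquad\|R_t\|\le\mu/4.$$
*If $\|P\delta_T\|\ge\|(I-P)\delta_T\|$, then $\|P\delta_t\|\ge\|P\delta_T\|\prod_{k=T}^{t-1}(1+\alpha_k\mu/2)$.*

*Proof.* Suppose $\|(I-P)\delta_t\|\le\|P\delta_t\|$. Then $\|R_t\delta_t\|\le\mu\|P\delta_t\|/2$. The map $I-\alpha_tB$ expands the range of $P$ by at least $1+\alpha_t\mu$, and it does not expand $\ker P$. Hence
$$\|P\delta_{t+1}\|\ge(1+\alpha_t\mu/2)\|P\delta_t\|\ge\|(I-P)\delta_{t+1}\|.$$
The claim follows by induction. ∎

**Lemma S3.2.** *The preimage of a null set under $\Phi(\theta)=\theta+\eta\nabla J(\theta)$ is null.*

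*Proof.* Under Assumption I together with II or III, the features at each state are distinct. So $\pi_\theta$ tends to a deterministic policy along some ray, and $\nabla^2J\to0$ along that ray by (S1.1). The analytic function $\det(I+\eta\nabla^2J)$ is therefore not identically zero, and its zero set is null. The complement of this set is covered by countably many open sets on which $\Phi$ is a diffeomorphism. ∎

Suppose some $\lambda_i$ is negative. Since the active $u_i$ are independent, $M$ has a negative eigenvalue. Let $P$ and $\mu$ be as in Lemma S3.1 with $B=M$. For small $\varepsilon>0$, let $\mathcal B_T$ be the set of $\theta_0\in\mathcal B(v)$ such that
$$\max_i|\eta c_i\,t\,y_{t,i}-\lambda_i|\le\varepsilon\qquad\text{for all }t\ge T.$$
By (S3.2), these sets increase to $\mathcal B(v)$.

Take two trajectories that start in $\mathcal B_T$, and let $\delta_t$ be their difference. On the segment joining them at time $t$, each $y_i$ lies between its values at the endpoints. By (S1.1), on this segment,
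$$\|\eta t\nabla^2J+M\|\le C(\varepsilon+1/t).$$
For small $\varepsilon$ and large $T$, the sequence $\delta_t$ therefore satisfies the recursion in Lemma S3.1 with $\alpha_t=1/t$.

If $\|P\delta_T\|>\|(I-P)\delta_T\|$, then $\|\delta_t\|$ grows at least like $t^{\mu/2}$. This is impossible, because $\delta_t=o(\log t)$. Hence $\Phi^T(\mathcal B_T)$ is the graph of a Lipschitz function on a subset of the proper subspace $\ker P$, and it is null. By Lemma S3.2, $\mathcal B_T$ is null, and so is $\mathcal B(v)$. ∎

### S3.3 Proof of part (c)

Regularity gives $\lambda_i/c_i>0$ for $i\in S$. We can therefore choose $\xi^*\in U$ with $\eta c_ie^{-\langle u_i,\xi^*\rangle}=\lambda_i$ for all $i\in S$.

Substitute $\theta_t=v\log t+\xi^*+\zeta_t$. By (S1.1), for large $t$ and $\|\zeta_t\|\le1$, the recursion (2.1) reads
$$\zeta_{t+1}=\zeta_t-t^{-1}M\zeta_t+t^{-1}g_t(\zeta_t),\qquad g_t=N+e_t.\tag{S3.3}$$
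Here
$$N(\zeta)=\sum_{i\in S}\lambda_i\big(e^{-\langle u_i,\zeta\rangle}-1+\langle u_i,\zeta\rangle\big)u_i$$
takes values in $U$ and vanishes together with its derivative at zero. The remainder $e_t$ and its derivative are $O(t^{-\gamma})$, uniformly on the unit ball.

Use coordinates in an orthonormal eigenbasis of $M$, with eigenvalues $\mu_k$. By regularity, $\ker M=U^\perp$. Take $T>\|M\|$, and put $\Pi^k_{j,t}=\prod_{l=j}^{t-1}(1-\mu_k/l)$. For $z\in\mathbb R^d$, define a map $\mathcal T$ on sequences $(\zeta_t)_{t\ge T}$ by
$$(\mathcal T\zeta)^k_t=\begin{cases}\displaystyle\Pi^k_{T,t}z^k+\sum_{j=T}^{t-1}\frac{\Pi^k_{j+1,t}}{j}\,g^k_j(\zeta_j)&\text{if }\mu_k\ge0,\\[2ex]\displaystyle-\sum_{j\ge t}\frac{g^k_j(\zeta_j)}{j\,\Pi^k_{t,j+1}}&\text{if }\mu_k<0.\end{cases}$$
Every fixed point of $\mathcal T$ solves (S3.3).

If $\mu_k\ne0$, the weights multiplying the $g_j^k$ telescope and sum to at most $1/|\mu_k|$. If $\mu_k=0$, then $N^k=0$, and we use $\sum_{j\ge T}j^{-1-\gamma}=O(T^{-\gamma})$. Consider the ball $\{\sup_{t,k}|\zeta^k_t|\le\rho\}$. On this ball, $\mathcal T$ has Lipschitz constant at most $C(\rho+T^{-\gamma})$, and its values have norm at most $\max_k|z^k|+C(\rho^2+T^{-\gamma})$.

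Choose $\rho$ small and then $T$ large. For every $z$ with $\max_k|z^k|\le\rho/2$, the map $\mathcal T$ is a contraction of the ball into itself. Let $\zeta$ be its fixed point. Started from $v\log T+\xi^*+\zeta_T$, the algorithm is at $v\log(T+t)+O(1)$ after $t$ steps. This starting point therefore belongs to $\mathcal B(v)$.

If $v$ is stable, no $\mu_k$ is negative. Then $\zeta_T=z$ ranges over a cube, so $\mathcal B(v)$ has non-empty interior. ∎

## S4. Proofs for Section 4

### S4.1 Proof of Theorem 4.1

**Part (a).** The "if" part follows from Theorem 3.1 under either Assumption II or III. Conversely, the method fails from a stationary point, because its policy is not deterministic. If a suboptimal policy has a signed margin vector, that vector is regular by Lemma 2.1. Its basin is then non-empty by Theorem 3.2(c).

**Part (b).** At a local maximum with non-singular Hessian, the eigenvalues of $I+\eta\nabla^2J$ lie in $(-1,1)$. Such a point attracts an open set. So does a trap, by Lemma 2.1 and Theorem 3.2(c).

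Conversely, suppose there is neither. By Theorems 3.1 and 3.2(b), the unbounded trajectories that fail start in a finite union of null sets.

The stationary points are isolated, and hence countable. By connectedness, each bounded trajectory converges to one of them, say $\bar\theta$. Since $\bar\theta$ is not a local maximum, $B=-\nabla^2J(\bar\theta)$ has a negative eigenvalue. Take two trajectories that remain in a sufficiently small ball around $\bar\theta$ from time $T$ on. Their difference is bounded, and it satisfies the recursion in Lemma S3.1 with $\alpha_t=\eta$. As in Section S3.2, the positions at time $T$ of all such trajectories lie on a Lipschitz graph over $\ker P$. Lemma S3.2 and a countable union over $T$ and $\bar\theta$ complete the proof. ∎

**The non-singularity hypothesis.** In an MDP, $\nabla J(\theta)$ is linear in the reward array $r$. If $r$ has mean zero under $\pi_\theta$ at each state, then $V^{\pi_\theta}=0$ and $Q^{\pi_\theta}=r$. The gradients obtained from such arrays span all feature differences. Thus $(\theta,r)\mapsto\nabla J$ is a smooth submersion. By the parametric transversality theorem (Hirsch, 1976, Chapter 3), zero is a regular value of $\nabla J$ for almost every $r$.

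### S4.2 Proof of Corollary 4.2

If $x_a\in C_a$, the constraints in (2.2) are infeasible. Otherwise, let $p$ be the point of $C_a$ nearest to $x_a$.

Suppose $v$ is stable. Then $v/\|v\|^2$ is a convex combination of the $u_b$ with $b$ worse. Its inner product with every $u_b$ is at least its squared norm. It is therefore the minimum-norm point of $x_a-C_a$, and $p$ is a mixture of worse features.

Conversely, suppose $p=\sum_b\alpha_bx_b$ is a mixture of worse features. Then $v=(x_a-p)/\|x_a-p\|^2$ satisfies (2.2) with $\lambda_b=\alpha_b/\|x_a-p\|^2$. The result follows from Theorem 4.1(b). ∎

### S4.3 Proof of Corollary 4.3

Under Assumption III, a stable vector is the solution of (2.3) for a locally optimal selection, by Lemma 2.1. Part (a) therefore follows from Theorems 3.1 and 3.2.

For part (b), almost all data have independent queries and, within each sequence, independent token differences. Then all the vectors $u_{(s,b)}=(k_{s,a(s)}-k_{s,b})z_s^\top$ are independent. This gives III(a). It also gives Assumption II, because $w$ can realize any prescribed score differences.

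Finally, rescaling one token difference rescales one $u_j$ and fixes the others. The equation $\langle u_j,v_S\rangle=1$ holds for at most one scale. By Fubini's theorem, III(b) holds for almost all data, and Theorems 3.1 and 3.2 apply. ∎

## S5. Proof of Theorem 5.1

We reduce from the NP-complete subset sum problem. The input consists of positive integers $\alpha_1,\dots,\alpha_m$ and $\tau$, written in binary, with $m\ge2$. The question is whether some subset of the $\alpha_j$ sums to $\tau$.

### Step 1: a complementarity problem

Let $\mathcal N=[m]\cup\{+,-\}$, and let $(e_k)_{k\in\mathcal N}$ be the standard basis of $\mathbb R^{m+2}$. For $j\in[m]$, define
$$p_j=e_j,\quad q_j=\alpha_j,\qquad p_\pm=\mp\sum_{l\in[m]}e_l+me_\pm,\quad q_\pm=\tfrac14\mp\tau.$$
The $p_k$ are independent. With $\Gamma$ denoting their Gram matrix, consider
$$z\ge0,\qquad q-\Gamma z\ge0,\qquad\langle z,q-\Gamma z\rangle=0.\tag{S5.1}$$
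Write $\delta=z_+-z_-$ and $\Sigma=\sum_{j\in[m]}(z_j-\delta)$. Then
$$(q-\Gamma z)_j=\alpha_j-z_j+\delta,\qquad(q-\Gamma z)_\pm=\tfrac14\pm(\Sigma-\tau)-m^2z_\pm.$$

Suppose $z$ solves (S5.1). Then $|\Sigma-\tau|\le1/4$ and $|\delta|\le z_++z_-\le1/(2m^2)$. Let $Z=\{j\in[m]:z_j>0\}$. The number $z_j-\delta$ equals $\alpha_j$ on $Z$ and $-\delta$ off $Z$. Hence
$$\Big|\sum_{j\in Z}\alpha_j-\tau\Big|\le\frac14+\frac1{2m}<1,$$
so this subset sums to $\tau$.

Conversely, suppose a subset $Z$ sums to $\tau$. Setting $z_j=\alpha_j$ on $Z$ and all other coordinates to zero gives a solution. In it, exactly one of $z_k$ and $(q-\Gamma z)_k$ vanishes for each $k$. Note also that $z=0$ is never a solution, because $q_+<0$.

### Step 2: the bandit

The actions are the elements of $\mathcal N$ and three further actions $0$, $\bot$ and $*$. Let $\beta_j=j$ for $j\in[m]$, and $\beta_\pm=m+1$. For $k\in\mathcal N$, put $r_k=(\Gamma\beta)_k$. Thus
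$$r_j=j,\qquad r_\pm=m(m+1)(m\mp\tfrac12),$$
and these are distinct positive integers.

Let $\chi=\sum_k\beta_k(1+q_k)$. Choose a positive integer $\Lambda$ with
$$\Lambda^2\ge1+2|\chi|\max\{1,\max_k|1+q_k|\}.$$
In $\mathbb R\times\mathbb R^{m+2}$, define
$$x_0=0,\quad r_0=0,\qquad x_\bot=-(1,0),\quad r_\bot=-1,\qquad x_k=-(1+q_k,\Lambda p_k).$$
Let $w=\sum_k\beta_kx_k$, choose an integer $R>2\max_{b\ne*}\|x_b\|^2$, and set
$$x_*=Rw,\qquad r_*=R\sum_k\beta_kr_k.$$
Taking the smallest admissible $\Lambda$ and $R$, this construction runs in polynomial time.

The vectors $x_\bot$ and $x_k$, $k\in\mathcal N$, form a basis. The rewards are therefore linear in the features, and Assumptions I and II hold. The action $*$ is optimal, and $\bot$ is the worst.

### Step 3: suboptimal actions other than $0$

The action $\bot$ has no signed margin vector, because Lemma 2.1 requires a positive multiplier.

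Let $k\in\mathcal N$. We have
$$\langle w,x_k\rangle=\chi(1+q_k)+\Lambda^2r_k,\qquad\langle w,x_\bot\rangle=\chi,\qquad\langle w,x_0\rangle=0.$$
By the choice of $\Lambda$, for $b\notin\{k,*\}$ the number $\langle w,x_k-x_b\rangle$ has the sign of $r_k-r_b$ and modulus at least one. By the choice of $R$,
$$\langle x_k-x_b,x_*-x_k\rangle=R\langle w,x_k-x_b\rangle-\langle x_k-x_b,x_k\rangle$$
also has the sign of $r_k-r_b$. For $b=*$, the left side is non-positive, and so is $r_k-r_*$.

Any $v=\sum_b\lambda_b(x_k-x_b)$ with the signs required in (2.2) therefore satisfies $\langle v,x_*-x_k\rangle\ge0$. This violates the constraint $\langle x_k-x_*,v\rangle\ge1$. So $k$ has no signed margin vector.

### Step 4: the action $0$

Here
$$u_\bot=(1,0),\qquad u_k=(1+q_k,\Lambda p_k),\qquad u_*=R\sum_k\beta_ku_k.$$
The constraints indexed by $\mathcal N$ imply $\langle u_*,v\rangle>1$. So $*$ is never active, and every signed margin vector is simple.

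The only worse action is $\bot$. By Lemma 2.1, $\lambda_\bot>0$, so the first coordinate of $v$ is one. Writing $\lambda_k=-z_k/\Lambda^2$ with $z\ge0$, we obtain
$$v=\Big(1,\,-\Lambda^{-1}\sum_kz_kp_k\Big),\qquad\langle u_k,v\rangle-1=(q-\Gamma z)_k.$$
Thus $z$ solves (S5.1).

Conversely, any solution $z$ defines $v$ and the $\lambda_k$ by these formulas, and $\lambda_\bot$ is then determined by the first coordinate of $v$. Complementarity gives $\|v\|^2=\lambda_\bot+\sum_k\lambda_k$. Hence $\lambda_\bot>0$, and (2.2) holds.

Since $z\ne0$, none of these vectors is stable. By Theorems 3.1 and 3.2(b), the method succeeds from almost every $\theta_0$.

If no subset sums to $\tau$, then no suboptimal action has a signed margin vector. By Theorem 3.1, the method succeeds from every $\theta_0$. If some subset does sum to $\tau$, Step 1 supplies a regular signed margin vector for the action $0$. By Theorem 3.2(c), the method fails from some $\theta_0$. Both conclusions hold for every $\eta\in(0,2/L)$. ∎
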